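\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{follow}{Corollary}[section]
\newtheorem{pr}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\re}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\xp}{X_\perp}
\newcommand{\ka}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\varsigma}
\newcommand{\hpa}{H_\parallel}
\newcommand{\hpe}{H_\perp}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rea}{\operatorname{Re}}

\title[Accumulation of resonances and SSF singularities]
{Accumulation of resonances and SSF singularities for a magnetic
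Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a 3D Schr\"odinger operator $H$ with constant magnetic field and
parallel electric field, near one of its eigenvalues $E_0=2bq+\lambda$ of
infinite multiplicity. The perturbation $V$ is short-range and analytic at
infinity along the field; it need not be small or axisymmetric. First, we show
that in a full neighbourhood of $E_0$ the spectral shift function equals the sum
of the Breit--Wigner terms of all the resonances, up to an integer jump and an
analytic function. In particular, it is unbounded at $E_0$ if and only if
resonances accumulate there. This proves a conjecture of Astaburuaga, Briet,
Bruneau, Fern\'andez and Raikov. Next, we extend their description of the
singularity to $V$ of variable sign, and for $V$ of definite sign we compare the
individual resonances with the eigenvalues of a Berezin--Toeplitz operator, at
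every coupling. Finally, we prove that for any non-zero compactly supported $V$
the resonances of $H+\ka V$ accumulate at $E_0$ for all $\ka\neq0$ with at most
one exception. At the bottom of the spectrum the same holds without the support
condition, and we construct a potential for which the exception occurs.
\end{abstract}

\maketitle

{\bf 2020 AMS Mathematics Subject Classification}: 35P25, 35J10, 47A55, 81Q10

\medskip
{\bf Keywords}: magnetic Schr\"odinger operators, resonances, spectral shift
function, Breit--Wigner formula

\section{Introduction}

This article concerns the Hamiltonian $H$ of a spinless particle in $\re^3$
moving in the magnetic field $(0,0,b)$, $b>0$, and in an electric potential
$v_0(x_3)$. Every discrete eigenvalue $\lambda$ of $-d^2/dx_3^2+v_0$ gives rise to
eigenvalues $E_0=2bq+\lambda$, $q\in\Z_+:=\{0,1,\ldots\}$, of $H$. They have
infinite multiplicity, and for $q\geq1$ they lie in the continuous spectrum. We
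ask what becomes of $E_0$ when a decaying potential $V$ is added.

The problem was introduced by Astaburuaga, Briet, Bruneau, Fern\'andez and Raikov
\cite{abbfr}. For axisymmetric $V$, a fixed magnetic quantum number, and small
coupling, they obtained the asymptotics of the resonance generated by $E_0$
\cite[Theorem 3.1]{abbfr}. For $V$ of definite sign they showed that the spectral
shift function (SSF) $\xi$ of the pair $(H+V,H)$ blows up at $E_0$ like the
eigenvalue counting function of a Berezin--Toeplitz operator $T$
\cite[Theorem 6.1]{abbfr}. They conjectured that this singularity is caused by
resonances accumulating at $E_0$, and raised the question of non-axisymmetric $V$
\cite[Subsection 6.1, Remark (ii)]{abbfr}.

The closest subsequent work is that of Khochman \cite{kh}; see also \cite{bkr}.
He defined the resonances without symmetry, and bounded their number in
$r<|z-E_0|<2r$ by a Toeplitz counting function times $|\ln r|$. He also proved a
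Breit--Wigner approximation, in the spirit of \cite{pz,bp,bbr1}, on domains of size
$r$ at distance $r$ from $E_0$. His remainder bound contains the same factor
$|\ln r|$ and exceeds the singularity itself, so it does not imply that resonances
exist. Bony, Bruneau and Raikov \cite{bbr2} found the leading term of the
resonance counting function at the thresholds $2bq$, for $v_0=0$, $V$ of definite
sign, and coupling constants outside a discrete set. Their tool is an abstract
theorem on characteristic values which requires a non-degeneracy condition, and
they mention the present model as a possible application.

Our first result, Theorem \ref{t31}, proves the conjecture in an exact form and
for $V$ of arbitrary sign: on a whole interval around $E_0$, the SSF is the sum of
the harmonic measures of the resonances, an integer jump at $E_0$, and an analytic
function. Information about the SSF can therefore be converted into information
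about resonances. In this way we remove the logarithm from the upper bound of
\cite{kh}. For $V\geq0$ and every $\ka\neq0$, we show that the resonances of
$H+\ka V$ are asymptotic to $E_0+\ka\mu_n$, $\mu_n$ being the eigenvalues of $T$,
up to a bounded shift of the index. Outside a discrete set of $\ka$ the shift is
constant.

It is then natural to ask whether {\em every} $V\neq0$ produces infinitely many
resonances. This is a non-linear analogue of Luecking's finite-rank theorem for
Toeplitz operators \cite{lu}; see \cite{pr} for the difficulties caused by a
variable sign. The answer is negative: for $E_0=\inf\sigma(H)$ we construct
$V\neq0$ of Gaussian decay which does not split $E_0$ at all. However, for such
$E_0$, and for every $E_0$ if $V$ is compactly supported, this can happen for at
most one multiple of $V$. We do not know whether the exception can occur when
$q\geq1$, or when $V$ has compact support.

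Section 2 collects the hypotheses and the known facts that we use. The
Breit--Wigner formula is proved in Section 3. Section 4 deals with the SSF for
perturbations of variable sign, and Section 5 with the asymptotics of the
resonances. The exceptional coupling constants are discussed in Section 6.

\section{Preliminaries}

{\bf 2.1.} We begin with the operators. Write ${\bf x}=(\xp,x_3)\in\re^2\times\re$,
and set
$$
\hpe:=\Big(i\partial_{1}-\frac{bx_2}{2}\Big)^2+\Big(i\partial_{2}+\frac{bx_1}{2}\Big)^2-b,
\qquad \hpa:=-\frac{d^2}{dx_3^2}+v_0,
$$
and $H:=\hpe\otimes I+I\otimes\hpa$. The spectrum of $\hpe$ is $2b\Z_+$. The
projection $p_j$ onto $\Ker(\hpe-2bj)$ has infinite rank, its kernel equals
$b/2\pi$ on the diagonal, and its range consists of real-analytic functions. Put
$Y:=\langle\xp\rangle^{-m_\perp/2}\langle x_3\rangle^{-m_3/2}$. Throughout, we
make the following assumption, which is that of \cite[Section 6]{abbfr} without
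the sign condition.

\smallskip\noindent
{\bf (A)} The functions $v_0$ and $V$ are real and measurable, and
\begin{equation}\label{decay}
|v_0|\leq C\langle x_3\rangle^{-m_3},\qquad |V|\leq CY^2,\qquad m_\perp>2,\quad m_3>1.
\end{equation}
Moreover, $\inf\sigma(\hpa)>-2b$, and $\lambda$ is a discrete eigenvalue of $\hpa$.

\smallskip
The eigenvalue $\lambda\in(-2b,0)$ is simple. Let $\psi$ be a real normalized
eigenfunction; its zeros are isolated. Fix $q\in\Z_+$ and set
$$
E_0:=2bq+\lambda,\qquad P:=p_q\otimes|\psi\rangle\langle\psi|,\qquad G:=|V|^{1/2},
$$
$$
U:=\int_\re V\psi^2dx_3,\quad \tilde U:=\int_\re|V|\psi^2dx_3,\quad
T:=p_qUp_q,\quad \tilde T:=p_q\tilde Up_q .
$$
On $\Ran P$, the operators $PVP$ and $P|V|P$ are unitarily equivalent to $T$ and
$\tilde T$, which we regard as operators in $\Ran p_q$.

We write $S_1$ and $S_2$ for the trace and Hilbert--Schmidt classes, and $s_j(X)$
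for singular values. For compact $X=X^*$ and $s>0$, let $n_\pm(s;X)$ be the number
of eigenvalues of $\pm X$ greater than $s$, and $n_*:=n_++n_-$. We will often use
the Weyl inequalities
$n_\pm(s+s';X+X')\leq n_\pm(s;X)+n_\pm(s';X')$. By \cite[Theorem 2.6]{r0},
\begin{equation}\label{toep}
n_+(r;\tilde T)=O(r^{-2/m_\perp}),\qquad r\downarrow0 .
\end{equation}
Since $Y\in L^2(\re^3)$ and $\sum_j\int_\re(2bj+k^2+1)^{-2}dk<\infty$, we have
\begin{equation}\label{hs}
Y(H-i)^{-1}\in S_2 .
\end{equation}

The next lemma is a variant of \cite[Propositions 6.2, 6.3]{abbfr}.

\begin{lemma}\label{l21}
There is a compact interval $\mathcal I$ centred at $E_0$ such that
$$
B(z):=G(H-z)^{-1}(I-P)G,\qquad z\in\C_+:=\{\im z>0\},
$$
extends norm-continuously to $\C_+\cup\mathcal I$. The operators $B(E)$,
$E\in\mathcal I$, are compact, and $E\mapsto\im B(E)\geq0$ is continuous with
values in $S_1$.
\end{lemma}

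\begin{proof}
Write $I-P=\sum_{j<q}p_j\otimes I+P^+$. By (A), $E_0$ is in the resolvent set of
the restriction of $H$ to $\Ran P^+$. So the contribution of $P^+$ is holomorphic
near $E_0$, compact by \eqref{hs}, and self-adjoint for real $z$. The contribution
of $j<q$ is $M(t_j\otimes t(z-2bj))M$, where $M:=G/Y$ is bounded,
$t_j:=\langle\xp\rangle^{-m_\perp/2}p_j\langle\xp\rangle^{-m_\perp/2}\in S_1$, and
$t(z):=\langle x_3\rangle^{-m_3/2}(\hpa-z)^{-1}\langle x_3\rangle^{-m_3/2}$. By the
limiting absorption principle \cite{ag}, the compact operator $t(z)$ is
norm-continuous up to $(0,\infty)\ni E_0-2bj$. There $\im t$ has rank two
\cite[Subsection 2.2]{abbfr}, so it is continuous in $S_1$.
\end{proof}

{\bf 2.2.} Next we recall the properties of the SSF; see \cite[Chapter 8]{ya}. Let
$\mathcal V$ be bounded and self-adjoint, with
$(H+\mathcal V-i)^{-1}-(H-i)^{-1}\in S_1$. The SSF
$\xi=\xi(\cdot\,;H+\mathcal V,H)\in L^1(\re;\langle E\rangle^{-2}dE)$ vanishes near
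$-\infty$ and satisfies
\begin{equation}\label{krein}
\Tr\big((H+\mathcal V-z)^{-1}-(H-z)^{-1}\big)=-\int_\re\frac{\xi(E)\,dE}{(E-z)^2},
\qquad z\in\C_+ .
\end{equation}
It is non-decreasing with respect to $\mathcal V$, and additive over orthogonal
sums. All relations involving $\xi$ are meant almost everywhere. By \eqref{hs} we
may take $\mathcal V=V$, and we then write $\xi(E)$.

Let $Z$ be bounded, $Z(H-i)^{-1}\in S_2$, and $X(E):=Z(H-E-i0)^{-1}Z^*$. Put
$d{\mathfrak c}(t):=\pi^{-1}(1+t^2)^{-1}dt$. Pushnitski's representation
\cite[Theorem 1.2]{pu} states that for $\ka\neq0$ and $\sg:=\operatorname{sign}\ka$,
\begin{equation}\label{push}
\sg\,\xi(E;H+\ka Z^*Z,H)=\int_\re n_+\big(1;-\ka(\rea X(E)+t\im X(E))\big)\,d{\mathfrak c}(t).
\end{equation}
Note also that for $K=K^*\in S_1$ and $s>0$,
\begin{equation}\label{cauchy}
\int_\re n_*(s;tK)\,d{\mathfrak c}(t)=\frac2\pi\sum_j\arctan\frac{s_j(K)}{s}\leq\frac{2\|K\|_{S_1}}{\pi s}.
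\end{equation}

{\bf 2.3.} To define resonances we use the hypothesis of \cite{kh}.

\smallskip\noindent
{\bf (B)} For some $R_0,\ve_0>0$, the functions $v_0$ and $V(\xp,\cdot)$ extend
holomorphically to $\{|\rea x_3|>R_0,\ |\im x_3|<\ve_0|\rea x_3|\}$ and satisfy
\eqref{decay} there.

\smallskip
This covers potentials with compact support in $x_3$, as well as the
dilation-analytic potentials of \cite{abbfr} that obey \eqref{decay} in a sector.
Choose $R_1>R_0$ and a real $\gamma\in C^\infty(\re)$ with $\gamma=0$ on
$[-R_1,R_1]$ and $\gamma(x)=x$ for large $|x|$. For small real $\theta$, let
$\mathcal U(\theta)$ be the unitary operator induced by
$x_3\mapsto x_3+\theta\gamma(x_3)$. Set
$H_\theta:=\mathcal U(\theta)H\mathcal U(\theta)^{-1}$,
$V_\theta:=\mathcal U(\theta)V\mathcal U(\theta)^{-1}$, and
$f_\theta:=\mathcal U(\theta)f$. The following facts belong to the standard theory
of analytic distortions \cite{ac,hu}; for this model see \cite[Sections 2, 3]{kh}.

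The operators $H_\theta$ and $H_\theta+V_\theta$ extend to analytic families of
type (A) on $\operatorname{Dom}H$, with $H_\theta^*=H_{\bar\theta}$, and
$Y^{-2}V_\theta$ is bounded and analytic. Fix a small $\theta$ with $\im\theta>0$.
Then $\C_+$ lies in the domains of both
$$
R_\theta(z):=(H_\theta-z)^{-1},\qquad R_{V,\theta}(z):=(H_\theta+V_\theta-z)^{-1}.
$$
The point $E_0$ is isolated in $\sigma(H_\theta)$, and
\begin{equation}\label{laurent}
R_\theta(z)=(E_0-z)^{-1}P_\theta+S_\theta(z),\qquad
P_\theta:=p_q\otimes|\psi_\theta\rangle\langle\psi_{\bar\theta}|,
\end{equation}
with $S_\theta$ holomorphic near $E_0$. In a punctured neighbourhood of $E_0$ the
spectrum of $H_\theta+V_\theta$ consists of isolated eigenvalues of finite
algebraic multiplicity, independent of the distortion. These are the
{\em resonances} of $H+V$. Finally, there is a set $\mathcal A$ of analytic vectors
whose images under $f\mapsto f_\theta$ and $f\mapsto f_{\bar\theta}$ are dense, and
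\begin{equation}\label{anv}
\langle R_{V,\theta}(z)f_\theta,f'_{\bar\theta}\rangle=\langle(H+V-z)^{-1}f,f'\rangle,
\qquad f,f'\in\mathcal A,\quad z\in\C_+ .
\end{equation}
Hypothesis (B) is assumed whenever resonances are mentioned, except if $q=0$. In
that case $E_0$ is isolated in $\sigma(H)$, we may take $\theta=0$, and the
resonances near $E_0$ are the discrete eigenvalues of $H+V$.

Fix a disc $D:=\{|z-E_0|<\rho\}$ such that
$\overline D\cap\sigma(H_\theta)=\{E_0\}$ and $\partial D$ contains no resonance.
Let $\Res$ be the set of resonances in $D\setminus\{E_0\}$, repeated according to
multiplicity, and let
$$
N(r):=\#\{w\in\Res\,:\,|w-E_0|>r\}.
$$

\section{An exact Breit--Wigner formula}

{\bf 3.1.} For $\im w<0$ let $d\omega_w(E):=\pi^{-1}|\im w|\,|E-w|^{-2}dE$, and for
real $w$ let $\omega_w$ be the Dirac mass at $w$. Each $\omega_w$ is a probability
measure on $\re$.

\begin{theorem}\label{t31}
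Assume {\rm (A)} and {\rm (B)}. Then $\sum_{w\in\Res}|w-E_0|<\infty$. Moreover,
there exist $k\in\Z$ and a function $a$ holomorphic in $D$, such that for
$0<r<\rho$ we have
\begin{align}
\xi(E_0+r)&=a(E_0+r)+\sum_{w\in\Res}\omega_w\big((E_0+r,\infty)\big),\label{bw1}\\
\xi(E_0-r)&=a(E_0-r)+k-\sum_{w\in\Res}\omega_w\big((-\infty,E_0-r)\big).\label{bw2}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{hs}, the difference
$\delta R(z):=R_{V,\theta}(z)-R_\theta(z)=-R_{V,\theta}(z)V_\theta R_\theta(z)$ is
holomorphic with values in $S_1$. For $\rea z\ll0$ its trace is analytic in
$\theta$ and constant for real $\theta$. By continuation in $z$ and \eqref{krein},
\begin{equation}\label{tr}
\Tr\delta R(z)=-\int_\re\xi(E)(E-z)^{-2}dE,\qquad z\in\C_+ .
\end{equation}
Introduce the Riesz projection and the reduced operator
$$
\Pi:=-\frac1{2\pi i}\int_{\partial D}R_{V,\theta}(z)\,dz,\qquad
A:=(H_\theta+V_\theta-E_0)\Pi .
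$$
The non-zero eigenvalues of $A$ are the numbers $w-E_0$, $w\in\Res$. By
\eqref{laurent},
\begin{equation}\label{A}
\Pi-P_\theta=-\frac1{2\pi i}\int_{\partial D}\delta R(z)\,dz,\qquad
A=-\frac1{2\pi i}\int_{\partial D}(z-E_0)\,\delta R(z)\,dz .
\end{equation}
Both operators are therefore in $S_1$, and $\sum|w-E_0|\leq\|A\|_{S_1}$.

Put $k:=\Tr(\Pi-P_\theta)$. The map $P_\theta:\Ran\Pi\to\Ran P_\theta$ is Fredholm,
since $\Pi$ inverts it modulo $S_1$. By the Calder\'on--Fedosov formula its index is
$$
\Tr(\Pi-\Pi P_\theta\Pi)-\Tr(P_\theta-P_\theta\Pi P_\theta)
=\Tr\big((\Pi+P_\theta)(\Pi-P_\theta)\big)=k .
$$
Hence $k\in\Z$.

Let $z\in D\cap\C_+$ and $\zeta:=z-E_0$. We have
$$
R_{V,\theta}(z)(I-\Pi)-R_\theta(z)(I-P_\theta)
=\frac1{2\pi i}\int_{\partial D}\frac{\delta R(z')}{z'-z}\,dz',
$$
which is holomorphic in $D$ with values in $S_1$. The remaining part of
$\delta R(z)$ is
$$
R_{V,\theta}(z)\Pi-R_\theta(z)P_\theta=\big((A-\zeta)^{-1}+\zeta^{-1}\big)-\zeta^{-1}(\Pi-P_\theta).
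$$
Lidskii's theorem, applied to $(A-\zeta)^{-1}+\zeta^{-1}=\zeta^{-1}A(A-\zeta)^{-1}$,
now gives
\begin{equation}\label{lid}
-\Tr\delta R(z)=\sum_{w\in\Res}\Big(\frac1{z-w}-\frac1{z-E_0}\Big)+\frac k{z-E_0}+h(z)
\end{equation}
with $h$ holomorphic in $D$. By \eqref{tr}, the left-hand side is the derivative of
$$
\Lambda(z):=\int_\re\xi(E)\Big(\frac1{E-z}-\frac E{1+E^2}\Big)dE,
$$
and $\im\Lambda(E+i0)=\pi\xi(E)$. Integrating \eqref{lid} in $D\cap\C_+$, we get
$$
\Lambda(z)=\sum_{w\in\Res}\big(\ln(z-w)-\ln(z-E_0)\big)+k\ln(z-E_0)+g(z),
$$
with principal branches and $g$ holomorphic in $D$. On $|z-E_0|\geq r$, all but
finitely many terms are $O(|w-E_0|/r)$, so we may pass to the boundary term by
term. Since $\arg(E+i0-w)=\pi\omega_w((E,\infty))$ for $E\neq w$, we obtain
\eqref{bw1}--\eqref{bw2} with $a(z):=(g(z)-\overline{g(\bar z)})/2\pi i$.
\end{proof}

Subtracting \eqref{bw2} from \eqref{bw1}, we find that
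\begin{equation}\label{jump}
\xi(E_0+r)-\xi(E_0-r)=\Xi(r)-k+O(r),\qquad r\downarrow0,
\end{equation}
where $\Xi(r):=\sum_{w\in\Res}\omega_w(\re\setminus[E_0-r,E_0+r])$. The terms of
$\Xi(r)$ can be computed explicitly: if $|w-E_0|\neq r$, then
\begin{equation}\label{angle}
\big|\omega_w(\re\setminus[E_0-r,E_0+r])-{\bf 1}_{(r,\infty)}(|w-E_0|)\big|
=\frac1\pi\arctan\frac{2r|\im w|}{\big||w-E_0|^2-r^2\big|}.
\end{equation}
In particular, $N(r)\leq2\,\Xi(r)$.

\medskip
{\bf 3.2.} We now characterize the accumulation of resonances.

\begin{follow}\label{f31}
Assume {\rm (A)} and {\rm (B)}. The following are equivalent:
\begin{itemize}
\item[(a)] the set $\Res$ is finite;
\item[(b)] $\xi$ is bounded near $E_0$;
\item[(c)] $\rank A<\infty$.
\end{itemize}
Moreover, if $\Res=\emptyset$, then $A=0$.
\end{follow}

\begin{proof}
Theorem \ref{t31} shows that (a) implies (b). The converse follows from
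\eqref{jump}, because $\Xi(r)\uparrow\#\Res$ as $r\downarrow0$. Clearly (c) implies
(a). Shrinking $D$ changes $A$ by an operator of finite rank, so it remains to
prove the last assertion. We adapt the classical completeness argument for
dissipative operators \cite[Chapter V]{gk}.

If $\Res=\emptyset$, then $\det(I-\eta A)=1$ for all $\eta\in\C$. By
\cite[Theorem V.5.1]{gk},
$\|(I-\eta A)^{-1}\|\leq\prod_j(1+|\eta|s_j(A))=e^{o(|\eta|)}$. Thus, for
$f,f'\in\mathcal A$, the function
$$
e(\eta):=\langle A(I-\eta A)^{-1}f_\theta,f'_{\bar\theta}\rangle
$$
is entire of zero exponential type. For $\eta=(z-E_0)^{-1}$ we have
$$
R_{V,\theta}(z)\Pi=-\eta\Pi-\eta^2A(I-\eta A)^{-1}.
$$
The operator $R_{V,\theta}(z)(I-\Pi)$ is bounded near $E_0$, and \eqref{anv} is
$O(1/\im z)$. Hence $|e(\eta)|\leq C/|\im\eta|$ for $\im\eta\leq-2/\rho$. An entire
function of zero exponential type which is bounded on a line is constant, by the
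Phragm\'en--Lindel\"of theorem. So $e=0$, and $e(0)=0$ gives $A=0$ by density.
\end{proof}

\section{Singularities of the SSF for perturbations of variable sign}

In this section we remove the sign condition from \cite[Theorem 6.1]{abbfr}, which
is the case $\tilde T=\pm T$ of the next theorem. No analyticity is needed.

\begin{theorem}\label{t41}
Assume {\rm (A)}. For every $\ve\in(0,1)$ we have, as $r\downarrow0$,
\begin{equation}\label{ssf}
n_\pm(r;T\mp\ve\tilde T)+O(1)\leq\pm\xi(E_0\pm r)\leq n_\pm(r;T\pm\ve\tilde T)+O(1).
\end{equation}
\end{theorem}

\begin{proof}
We use a block-diagonal bracketing which is standard in magnetic spectral
asymptotics (cf.\ \cite{r0}). Put $\bar P:=I-P$. By the Cauchy--Schwarz inequality,
$\mathcal V_-\leq V\leq\mathcal V_+$, where
$$
\mathcal V_\pm:=P(V\pm\ve|V|)P\pm(1+\ve^{-1})\bar P|V|\bar P .
$$
By \eqref{hs} and monotonicity, $\xi$ lies between the functions
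$\xi(\cdot\,;H+\mathcal V_\pm,H)$. Each of these is the sum of the contributions of
$\Ran P$ and $\Ran\bar P$.

On $\Ran P$ we have the pair $(E_0+T',E_0)$ with $T'=T+\ve\tilde T$ or
$T'=T-\ve\tilde T$. Its SSF at $E_0\pm r$ equals $\pm n_\pm(r;T')$. On
$\Ran\bar P$ we apply \eqref{push} with $Z=G\bar P$, so that $X=B$. By the Weyl
inequalities, \eqref{cauchy} and Lemma \ref{l21}, this contribution is bounded on
$\mathcal I$.
\end{proof}

\begin{follow}\label{f41}
Assume {\rm (A)} and {\rm (B)}, and let $r\downarrow0$.\\
{\rm (i)} For every $\ve>0$ we have $N(r)\leq4\,n_+(r;(1+\ve)\tilde T)+O(1)$. In
particular, $N(r)=O(r^{-2/m_\perp})$.\\
{\rm (ii)} Suppose that $n_\pm(r;T)=(c_\pm+o(1))r^{-2/m_\perp}$. Then
$$
\xi(E_0\pm r)=\pm(c_\pm+o(1))r^{-2/m_\perp}.
$$
If $c_++c_->0$, then also $N(r)\asymp r^{-2/m_\perp}$.
\end{follow}

\begin{proof}
Part (i) follows from $N\leq2\Xi$, \eqref{jump}, \eqref{ssf}, $\pm T\leq\tilde T$,
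and \eqref{toep}. To prove (ii), note that for both $T'=T\pm\ve\tilde T$ the Weyl
inequalities and \eqref{toep} place $n_\pm(r;T')$ between the quantities
$$
n_\pm((1+\sqrt\ve)r;T)-C\ve^{1/m_\perp}r^{-2/m_\perp},\qquad
n_\pm((1-\sqrt\ve)r;T)+C\ve^{1/m_\perp}r^{-2/m_\perp}.
$$
Letting $\ve\downarrow0$ after $r\downarrow0$, we get the asymptotics of $\xi$.
Thus $\Xi(r)=(c_++c_-+o(1))r^{-2/m_\perp}$. For $\delta<1/2$, \eqref{angle} and (i)
give
$$
\Xi(r)\leq N(\delta r)+\frac Cr\sum_{|w-E_0|\leq\delta r}|w-E_0|
\leq N(\delta r)+C'\delta^{1-2/m_\perp}r^{-2/m_\perp}.
$$
Since $m_\perp>2$, a small fixed $\delta$ yields the lower bound for $N$.
\end{proof}

{\em Remark}: The hypothesis of (ii) holds for sufficiently regular $U$ which
behave like $u_0(\xp/|\xp|)|\xp|^{-m_\perp}$ at infinity, $u_0$ being of any sign;
see \cite{r0} and \cite[Subsection 1.3]{pr}.

\section{Asymptotics of the resonances}

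{\bf 5.1.} In this subsection $V\geq0$, $V\not\equiv0$, and $\xi$, $\Res$, $N$, $k$
refer to $H+\ka V$. Since $U>0$ on a set of positive measure, $T$ is injective. Let
$\mu_1\geq\mu_2\geq\cdots>0$ be its eigenvalues. They are also the non-zero
eigenvalues of $\tau:=GPG$. Let $Q$ be the orthogonal projection onto $\Ker\tau$,
and put
$$
d=d(\ka):=\dim\Ker\big(I+\ka\,QB(E_0)Q\big).
$$
As $B(E_0)$ is compact, $d(\ka)$ is always finite, and it vanishes for $\ka$
outside a discrete subset of $\re$.

\begin{theorem}\label{t51}
Assume that:
\begin{itemize}
\item hypotheses {\rm (A)} and {\rm (B)} hold;
\item $V\geq0$ and $V\not\equiv0$;
\item $\ka\in\re\setminus\{0\}$, and $\sg:=\operatorname{sign}\ka$.
\end{itemize}
Then $\Res$ is infinite. Enumerate it as $w_1,w_2,\ldots$ so that $|w_n-E_0|$ is
non-increasing.\\
{\rm (i)} We have $\sum_n|\arg(\sg(w_n-E_0))|<\infty$.\\
{\rm (ii)} The limit $\xi_0:=\lim_{r\downarrow0}\xi(E_0-\sg r)$ exists and is
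finite. For every $\ve\in(0,1)$, as $r\downarrow0$,
$$
N((1+\ve)r)+o(1)\leq\sg\big(\xi(E_0+\sg r)-\xi_0\big)+k\leq N((1-\ve)r)+o(1).
$$
{\rm (iii)} As $n\to\infty$,
\begin{equation}\label{indiv}
(1+o(1))\,|\ka|\mu_{n+d}\leq|w_{n+k}-E_0|\leq(1+o(1))\,|\ka|\mu_{n-d}.
\end{equation}
In particular, if $d(\ka)=0$ or if $\mu_{n+1}/\mu_n\to1$, then
$$
w_{n+k}=E_0+\ka\mu_n(1+o(1)).
$$
\end{theorem}

{\em Remarks}: (i) For a fixed disc and small $|\ka|$ we have $d=0$. Also $k=0$,
since $k$ is an integer which depends continuously on $\ka$.\\
(ii) By \eqref{indiv} and \cite{r0,rw}, for every $\ka\neq0$ the function $N(r)$
has the same leading term as $|\xi(E_0+\sg r)|$ in all three cases of
\cite[Corollary 6.1]{abbfr}. For instance, if $U$ has compact support and is
bounded below by a positive constant on an open set, then
$N(r)=(1+o(1))|\ln r|/\ln|\ln r|$.

\medskip
The error $O(1)$ in \eqref{ssf} depends on $\ve$, so it cannot locate individual
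resonances. The following lemma will allow us to sharpen it.

\begin{lemma}\label{l51}
Let $K=K^*$ be compact. For every $\ve>0$ there is a constant $C$ such that
$\pm(K-QKQ)\leq\ve+C\tau$.
\end{lemma}

\begin{proof}
Let $Q_s$ be the spectral projection of $\tau$ for $(s,\infty)$. Since $Q+Q_s\to I$
strongly as $s\downarrow0$, we can fix $s$ so that $K_s:=(Q+Q_s)K(Q+Q_s)$ satisfies
$\|K-K_s\|\leq\ve/2$. Then
$$
|\langle(K_s-QKQ)u,u\rangle|\leq3\|K\|\,\|u\|\,\|Q_su\|\leq\tfrac\ve2\|u\|^2+C'\|Q_su\|^2,
$$
and $Q_s\leq\tau/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t51}]
By Theorem \ref{t41}, $\xi(E_0-\sg r)$ is bounded. Theorem \ref{t31} and monotone
convergence show that it has a limit, and that the sum of the $\omega_w$-measures
of the half-line $E_0-\sg(0,\infty)$ is finite. These measures equal
$\pi^{-1}|\arg(\sg(w-E_0))|$, so (i) holds.

If $|w-E_0|\notin((1-\ve)r,(1+\ve)r)$, then \eqref{angle} is at most
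$$
C_\ve\,\frac{|\im w|}{|w-E_0|}\,\min\Big\{\frac r{|w-E_0|},\frac{|w-E_0|}r\Big\}.
$$
By (i) and dominated convergence, the sum of these bounds tends to zero with $r$.
Hence
\begin{equation}\label{XiN}
N((1+\ve)r)+o(1)\leq\Xi(r)\leq N((1-\ve)r)+o(1),
\end{equation}
and (ii) follows from \eqref{jump}.

We turn to (iii). Put $\mathcal N(r):=n_+(r;|\ka|T)$, $\tau_r:=|\ka|\tau/r$, and
$$
K_t(E):=-\ka(\rea B(E)+t\im B(E)),\qquad K^0_t:=QK_t(E_0)Q .
$$
We have $G(H-E-i0)^{-1}G=(E_0-E)^{-1}\tau+B(E)$. So \eqref{push} gives
$\xi(E_0+r)-\xi(E_0-r)=\int\delta_t(r)\,d{\mathfrak c}(t)$, where
$$
\delta_t(r):=n_+\big(1;\tau_r+K_t(E_0+\sg r)\big)-n_+\big(1;-\tau_r+K_t(E_0-\sg r)\big).
$$
Fix $\ve\in(0,1/2)$ and $t_0>0$. By Lemmas \ref{l21} and \ref{l51}, for $|t|\leq t_0$
and all sufficiently small $r=|E-E_0|$,
$$
\pm(K_t(E)-K^0_t)\leq\ve+\ve\tau_r .
$$
The operators $\tau_r$ and $K^0_t$ act in orthogonal subspaces. Therefore the
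min-max principle yields
\begin{equation}\label{delta}
\mathcal N\Big(\frac{1+\ve}{1-\ve}\,r\Big)-d_t(\ve)\leq\delta_t(r)\leq
\mathcal N\Big(\frac{1-\ve}{1+\ve}\,r\Big)+d_t(\ve),
\end{equation}
where $d_t(\ve):=n_+(1-\ve;K^0_t)-n_+(1+\ve;K^0_t)$.

For $|t|>t_0$, the Weyl inequalities give \eqref{delta} with $d_t(\ve)$ replaced by
$\sum_\pm n_*(\ve;K_t(E_0\pm r))$. For $E\in\mathcal I$ we have
$$
\int_{|t|>t_0}n_*(\ve;K_t(E))\,d{\mathfrak c}(t)\leq
C_\ve\Big(t_0^{-1}+\sum_j\min\{s_j(\im B(E)),t_0^{-1}\}\Big).
$$
By Lemma \ref{l21} and Dini's theorem, this tends to zero as $t_0\to\infty$,
uniformly on $\mathcal I$.

Next, by \eqref{cauchy} and dominated convergence,
$$
\lim_{\ve\downarrow0}\int d_t(\ve)\,d{\mathfrak c}(t)=\int\dim\Ker(I-K^0_t)\,d{\mathfrak c}(t).
$$
The function $t\mapsto K_t^0$ is entire and compact-valued, so $\dim\Ker(I-K_t^0)$
takes its minimal value outside a discrete subset of $\C$
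\cite[Theorem I.5.1]{gk}. At $t=i$ this dimension is $d$. Hence the last integral
is at most $d$.

We now choose $\ve$ small, then $t_0$ large, then $r$ small. It follows that for
every $\ve>0$ and all sufficiently small $r$,
$$
\mathcal N((1+\ve)r)-d-\tfrac12\leq\xi(E_0+r)-\xi(E_0-r)\leq\mathcal N((1-\ve)r)+d+\tfrac12 .
$$
Combine this with \eqref{jump} and \eqref{XiN}. Since $N$, $\mathcal N$, $k$ and $d$
are integers, we obtain, for every $\ve>0$ and all sufficiently small $r$,
\begin{equation}\label{count}
\mathcal N((1+\ve)r)-d\leq N(r)-k\leq\mathcal N((1-\ve)r)+d .
\end{equation}
In particular, $\Res$ is infinite. For $r=|w_{n+k}-E_0|$ we have $N(r)<n+k$, whence
$|\ka|\mu_{n+d}\leq(1+\ve)r$. For $r$ slightly smaller we have $N(r)\geq n+k$,
whence $|\ka|\mu_{n-d}>(1-\ve)r$. This proves \eqref{indiv}. The last assertion
follows from \eqref{indiv} and (i).
\end{proof}

{\bf 5.2.} For completeness, we record the non-axisymmetric version of
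\cite[Theorem 3.1]{abbfr}. It follows from Kato's reduction process
\cite[Sections II.2.3, VII.1.3]{ka}. The sign of $V$ is again arbitrary.

\begin{pr}\label{p51}
Assume {\rm (A)} and {\rm (B)}. Let $\mu\neq0$ be an eigenvalue of $T$, let
$\varphi_1,\ldots,\varphi_\ell$ be an orthonormal basis of its eigenspace, and set
$\Phi_j:=\varphi_j\otimes\psi$. Let $F_1,\ldots,F_\ell$ be the eigenvalues of the
matrix
$$
\big\{\langle(H-E_0-i0)^{-1}(I-P)V\Phi_j,V\Phi_l\rangle\big\}_{j,l=1}^\ell .
$$
Then, as $\ka\to0$, the operator $H+\ka V$ has $\ell$ resonances
$E_0+\ka\mu-\ka^2F_j+o(\ka^2)$. If $\ell=1$, the remainder is $O(\ka^3)$.
\end{pr}

\begin{proof}
The operator $A=A(\ka)$ is analytic near $\ka=0$. Insert the Neumann series and
\eqref{laurent} into \eqref{A}. With $S:=S_\theta(E_0)$ we get
\begin{multline}\label{exp}
\ka^{-1}A(\ka)=P_\theta V_\theta P_\theta\\
-\ka\big(P_\theta V_\theta SV_\theta P_\theta+P_\theta V_\theta P_\theta V_\theta S
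+SV_\theta P_\theta V_\theta P_\theta\big)+O(\ka^2).
\end{multline}
By analyticity in $\theta$, we have
$P_\theta V_\theta P_\theta=T\otimes|\psi_\theta\rangle\langle\psi_{\bar\theta}|$,
and $\mu$ is a semisimple eigenvalue of this operator. Compress the bracket in
\eqref{exp} by the corresponding eigenprojection. Since $SP_\theta=P_\theta S=0$,
only the first term survives. Again by analyticity, it gives the stated matrix.
First-order perturbation theory for $\ka^{-1}A(\ka)$ finishes the proof.
\end{proof}

\section{Exceptional coupling constants}

{\bf 6.1.} Let $\mathcal E(V)$ be the set of $\ka\in\re\setminus\{0\}$ for which the
resonances of $H+\ka V$ do not accumulate at $E_0$. By Corollary \ref{f31}, these
are the $\ka$ for which the SSF is bounded near $E_0$. By Theorem \ref{t51},
$\mathcal E(V)=\emptyset$ if $V\not\equiv0$ has a definite sign. Here we allow any
sign. Part (ii) below applies even when $T=0$.

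\begin{theorem}\label{t61}
Assume {\rm (A)} and {\rm (B)}, and let $V\not\equiv0$.\\
{\rm (i)} If $\rank T=\infty$, then $\mathcal E(V)$ is at most countable.\\
{\rm (ii)} The set $\mathcal E(V)$ has at most one element in each of the following
cases:
\begin{itemize}
\item[($\alpha$)] $V$ has compact support;
\item[($\beta$)] $q=0$ and $\lambda=\inf\sigma(\hpa)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Every real point has a neighbourhood $\mathcal J$, an open interval, on which
one disc $D$ can be used and $A(\ka)$ is analytic. Suppose that $\mathcal J$
contains uncountably many points of $\mathcal E(V)$. By Corollary \ref{f31}, there
is an $n$ such that $\rank A(\ka)\leq n$ for uncountably many $\ka\in\mathcal J$.
Then all the minors of $A(\ka)$ of order $n+1$ vanish identically, and
$\rank A(\ka)\leq n$ on $\mathcal J$. If $\mathcal E(V)$ were uncountable, this
would propagate by connectedness to an interval around $0$. Then \eqref{exp} would
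give $\rank T<\infty$.

(ii) In case ($\alpha$) we take $R_1$ so large that the distortion is trivial near
$\operatorname{supp}V$. In case ($\beta$) we take $\theta=0$. In both cases
$V_\theta=V$, $G\psi_\theta=G\psi$, and $B:=B(E_0)=GS_\theta(E_0)G$. Let $J:=1$
where $V\geq0$ and $J:=-1$ elsewhere, so that $V=GJG$.

Let $\ka\in\mathcal E(V)$. For a small disc, Corollary \ref{f31} gives $A=0$. Thus
every $u\in\Ran\Pi$ satisfies $(H_\theta-E_0)u=-\ka Vu$, that is,
$$
P_\theta Vu=0,\qquad u=P_\theta u-\ka S_\theta(E_0)Vu .
$$
Write $P_\theta u=\varphi\otimes\psi_\theta$, and put $\Phi:=\varphi\otimes\psi$,
$\phi:=JGu$. Then
\begin{equation}\label{sys}
(J+\ka B)\phi=G\Phi,\qquad PG\phi=0 .
\end{equation}
Recall that $P_\theta:\Ran\Pi\to\Ran P_\theta$ is Fredholm. Hence \eqref{sys} is
solvable for all $\Phi$ in a subspace of finite codimension in $\Ran P$.

Suppose that $\ka_1\neq\ka_2$ both belong to $\mathcal E(V)$. Let $\mathcal L$ be
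the linear space of triples $(\Phi,\phi_1,\phi_2)$ such that $\Phi\in\Ran P$ and
$\phi_j$ solves \eqref{sys} with $\ka=\ka_j$. Then $\dim\mathcal L=\infty$. Put
$f_j:=G\phi_j$. The map $(\Phi,\phi_1,\phi_2)\mapsto(f_1,f_2)$ is injective on
$\mathcal L$. Indeed, $f_j=0$ implies $B\phi_j=0$, so $\phi_j=JG\Phi$ and
$V\Phi=f_j=0$. This forces $\Phi=0$, since a non-zero $\Phi\in\Ran P$ vanishes only
on a null set. We will reach a contradiction by showing that the pairs $(f_1,f_2)$
form a finite-dimensional space.

By \eqref{sys}, $\langle(J+\ka_jB)\phi_j,\phi_l\rangle=0$ for $j,l\in\{1,2\}$. Take
$j=l$ and use $\im B\geq0$. We get $(\im B)\phi_j=0$, so $B\phi_j=B^*\phi_j$. The
two relations with $j\neq l$ then read
$\langle J\phi_1,\phi_2\rangle+\ka_j\langle B\phi_1,\phi_2\rangle=0$, $j=1,2$.
Therefore $\langle B\phi_1,\phi_2\rangle=0$. Moreover,
$\phi_1-\phi_2=J(\ka_2B\phi_2-\ka_1B\phi_1)$. Consequently,
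\begin{equation}\label{key}
\sum_{j=1,2}\langle B\phi_j,\phi_j\rangle=\langle B(\phi_1-\phi_2),\phi_1-\phi_2\rangle
\leq C\sum_{j=1,2}\|B\phi_j\|^2 .
\end{equation}

In case ($\beta$) we have $B=Z^*Z$, where $Z:=((H-\lambda)^{-1}(I-P))^{1/2}G$ is
compact. Put $y_j:=Z\phi_j$. Then \eqref{key} reads
$\sum\|y_j\|^2\leq C\sum\|Z^*y_j\|^2$, so the pairs $(y_1,y_2)$ form a
finite-dimensional space. Since $Pf_j=0$, $y_j=0$ implies $f_j=0$. This is the
required contradiction.

In case ($\alpha$), let $\|\cdot\|_s$ denote the norm of $H^s(\re^3)$. Choose a real
$\chi\in C_0^\infty(\re^3)$, equal to $1$ near $\operatorname{supp}V$ and supported
in the undistorted region. Put $v_j:=S_\theta(E_0)f_j$. The operator
$\chi S_\theta(E_0)^*$ is bounded from $L^2$ to $H^2$, so by duality
$$
\|v_j\|_0\leq C\|f_j\|_{-2},\qquad \|B\phi_j\|=\|Gv_j\|\leq C\|f_j\|_{-2}.
$$
Since $P_\theta f_j=0$, we have $(H-E_0)v_j=f_j$ near $\operatorname{supp}\chi$.
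Hence
$$
\langle B\phi_j,\phi_j\rangle=\rea\langle(H-E_0)v_j,\chi^2v_j\rangle
\geq\tfrac12\|\chi v_j\|_1^2-C\|v_j\|_0^2 .
$$
Also $f_j=(H-E_0)\chi v_j-[H,\chi]v_j$, which gives
$\|f_j\|_{-1}\leq C(\|\chi v_j\|_1+\|v_j\|_0)$. Inserting these estimates into
\eqref{key}, we obtain
$$
\sum_{j=1,2}\|f_j\|_{-1}^2\leq C\sum_{j=1,2}\|f_j\|_{-2}^2 .
$$
The $f_j$ are supported in a fixed compact set. By Rellich's theorem, the pairs
$(f_1,f_2)$ form a finite-dimensional space, again a contradiction.
\end{proof}

{\bf 6.2.} We conclude by showing that case ($\beta$) of Theorem \ref{t61} is sharp.

\begin{theorem}\label{t62}
Let $v_0$ satisfy {\rm (A)}, let $\lambda=\inf\sigma(\hpa)$, and let $\beta>0$. There
exist $\delta>0$ and a real continuous axisymmetric potential $V\not\equiv0$,
compactly supported in $x_3$ and satisfying $|V|\leq Ce^{-\beta b|\xp|^2/2}$, such
that
$$
\sigma(H+V)\cap(-\infty,\lambda+\delta)=\{\lambda\}.
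$$
Thus, for $q=0$, we have $\mathcal E(V)=\{1\}$.
\end{theorem}

{\em Remark}: Klopp and Raikov \cite{kr} found sign-changing perturbations of the 2D
Landau Hamiltonian for which a Landau level remains an eigenvalue of infinite
multiplicity. Here no other spectrum appears near the level, and this requires the
eigenvalue to survive in every angular momentum channel $m\geq0$. We achieve this
by taking $V$ to be a superposition of Gaussians. All the channels can then be
treated by a single equation.

\begin{proof}
Put $s:=b|\xp|^2/2$. For $m\in\Z_+$ and $p\geq0$, let $\varphi_m$ be the normalized
multiple of $(x_1+ix_2)^me^{-s/2}$, and $u_{m,p}:=e^{-ps}\varphi_m$. We have
$$
\hpe(\varphi_my(s))=-2b\,\varphi_m\big(sy''+(m+1-s)y'\big),
$$
so that $(2b)^{-1}\hpe u_{m,p}=\big((m+1)p+p(1+p)\partial_p\big)u_{m,p}$.
Differentiation in $t$ now verifies the following form of Mehler's formula:
\begin{equation}\label{mehler}
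e^{-t\hpe/2b}u_{m,p}=c_t(p)^{m+1}u_{m,\pi_t(p)},
\end{equation}
where
$$
c_t(p):=(1+p-pe^{-t})^{-1}\in(0,1],\qquad \pi_t(p):=pe^{-t}c_t(p).
$$
Note that $1+\pi_t(p)=(1+p)c_t(p)$. For $p\geq\beta$ we have $\pi_{t(p)}(p)=\beta$,
where
$$
t(p):=\ln\frac{p(1+\beta)}{\beta(1+p)}\in\big[0,\ln(1+1/\beta)\big].
$$
Put $L:=(\hpa-\lambda)/2b$ and $h^\perp:=h-\langle h,\psi\rangle\psi$. Then
$L\psi=0$, and $\|e^{-tL}h^\perp\|\leq e^{-\gamma_0t}\|h\|$ with some $\gamma_0>0$.

Let $\mathcal M$ be the Banach space of Borel measures of finite variation on
$(0,1]\times[0,\infty)$, with values in the real space $L^2(\re)$. Let
$\mathcal M_\beta$ be the subspace of measures supported in $\{p\geq\beta\}$, and
$\mathcal K$ the space of finite real measures on $[\beta,\infty)$. Denote by
$[c,p,h]\in\mathcal M$ the mass $h$ placed at $(c,p)$. Every $\mathsf m\in\mathcal M$
has the form $\int[c,p,h(c,p)]\,d|\mathsf m|$ with $\|h(c,p)\|=1$. We define linear
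maps by their action on point masses, and extend them by integration. First, let
$$
\mathsf Y_m[c,p,h]:=c^{m+1}u_{m,p}\otimes h .
$$
This map from $\mathcal M$ to $L^2(\re^3)$ has norm at most $1$, and its range lies
in the channel of angular momentum $m$.

Choose real $g_0,g_1\in C_0^\infty(\re)$ with $\int g_0\psi^2=1$, $\int g_1\psi^2=0$,
and $g_1\neq0$. For $\epsilon\in\re$ and $\nu\in\mathcal K$, set
\begin{equation}\label{V}
V:=2b\Big(\epsilon\,e^{-\beta s}g_1(x_3)+g_0(x_3)\int e^{-p's}d\nu(p')\Big),
\end{equation}
$$
\mathsf W_{\epsilon,\nu}[c,p,h]:=\epsilon\,[c,p+\beta,g_1h]+\int[c,p+p',g_0h]\,d\nu(p').
$$
Then $\mathsf W_{\epsilon,\nu}:\mathcal M\to\mathcal M_\beta$ is linear in
$(\epsilon,\nu)$, has norm $O(|\epsilon|+\|\nu\|)$, and satisfies
$2b\,\mathsf Y_m\mathsf W_{\epsilon,\nu}=V\mathsf Y_m$.

Next, define $\mathsf R:\mathcal M_\beta\to\mathcal M$ and
$\mathsf L:\mathcal M_\beta\to\mathcal K$ by
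\begin{align*}
\mathsf R[c,p,h]&:=\int_0^\infty[cc_t(p),\pi_t(p),e^{-tL}h^\perp]\,dt
+\langle h,\psi\rangle\int_0^{t(p)}[cc_t(p),\pi_t(p),\psi]\,dt,\\
\mathsf L[c,p,h]&:=\langle h,\psi\rangle\,\delta_{(1+p)/c-1}.
\end{align*}
We have $\|\mathsf R\|\leq\gamma_0^{-1}+\ln(1+1/\beta)$ and $\|\mathsf L\|\leq1$. By
\eqref{mehler},
$$
\mathsf Y_m[cc_t(p),\pi_t(p),e^{-tL}h]=e^{-t(H-\lambda)/2b}\,\mathsf Y_m[c,p,h].
$$
We integrate this in $t$, use $c_{t(p)}(p)=(1+\beta)/(1+p)$, and recall that $H$ is
closed. For every $\mathsf f\in\mathcal M_\beta$ we find that
$\mathsf Y_m\mathsf R\mathsf f\in\operatorname{Dom}H$ and
\begin{equation}\label{inv}
\frac{H-\lambda}{2b}\,\mathsf Y_m\mathsf R\mathsf f=\mathsf Y_m\mathsf f
-\Big(\int\Big(\frac{1+\beta}{1+p'}\Big)^{m+1}d(\mathsf L\mathsf f)(p')\Big)\,u_{m,\beta}\otimes\psi .
\end{equation}

Let $\mathsf m_0:=[1,0,\psi]$. Then $\mathsf Y_m\mathsf m_0=\varphi_m\otimes\psi$, and
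the choice of $g_0,g_1$ gives $\mathsf L\mathsf W_{\epsilon,\nu}\mathsf m_0=\nu$.
Consider the following system for $(\mathsf m,\nu)\in\mathcal M\times\mathcal K$,
which does not involve $m$:
\begin{equation}\label{ift}
\mathsf m+\mathsf R\mathsf W_{\epsilon,\nu}(\mathsf m_0+\mathsf m)=0,\qquad
\nu+\mathsf L\mathsf W_{\epsilon,\nu}\mathsf m=0 .
\end{equation}
The left-hand side is a continuous polynomial in $(\epsilon,\mathsf m,\nu)$ which
vanishes at the origin. Its differential there with respect to $(\mathsf m,\nu)$ is
the invertible map
$(\mathsf m,\nu)\mapsto(\mathsf m+\mathsf R\mathsf W_{0,\nu}\mathsf m_0,\nu)$. By the
implicit function theorem, for small $\epsilon\neq0$ the system \eqref{ift} has a
solution with $\|\mathsf m\|+\|\nu\|=O(\epsilon)$.

Put $\mathsf f:=\mathsf W_{\epsilon,\nu}(\mathsf m_0+\mathsf m)$ and
$u_m:=\mathsf Y_m(\mathsf m_0+\mathsf m)$. Then \eqref{ift} says that
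$\mathsf m=-\mathsf R\mathsf f$ and $\mathsf L\mathsf f=0$. So \eqref{inv} yields
$$
(H+V-\lambda)u_m=0,\qquad m\in\Z_+ .
$$
For small $\epsilon$ we have $\|u_m\|\geq1-\|\mathsf m\|>0$. The potential \eqref{V}
is continuous and has the stated decay. It is not zero, because $\epsilon\neq0$ and
$g_0,g_1$ are linearly independent.

Finally, let $2\delta:=\operatorname{dist}(\lambda,\sigma(H)\setminus\{\lambda\})$, and
take $\epsilon$ so small that $\|V\|_{L^\infty}<\delta$. Below $\lambda+2\delta$, the
spectrum of $H$ consists of the simple eigenvalue $\lambda$ in each channel
$m\geq0$, and is empty in each channel $m<0$. By the min-max principle, the spectrum
of $H+V$ below $\lambda+\delta$ consists of at most one eigenvalue in each channel
$m\geq0$, and is empty for $m<0$. We have just shown that this eigenvalue is
$\lambda$. Thus $1\in\mathcal E(V)$, and Theorem \ref{t61} gives
$\mathcal E(V)=\{1\}$.
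\end{proof}

\end{document}
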